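\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\md}{\mathrm{mod}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title{Vertex Operators and Quasimodularity\\ on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

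\begin{abstract}
The correlation functions of tautological classes on Hilbert schemes of points are quasimodular forms when the canonical class of the surface vanishes. In general they are not. We show that the whole defect is one universal \emph{canonical transformation}, generated by local Hamiltonians of a free boson. Once it is removed, the correlation functions on every smooth projective surface are quasimodular of pure weight, with explicit dependence on $E_2$.

The same transformation works for framed sheaves of every rank on the plane. As an application, we prove that the generating function of their elliptic genera is quasimodular in the counting variable, order by order in the equivariant parameters. In rank at least three, this property characterizes the Weierstrass sigma function.

The proof uses a cubic relation among the vertex operators of three planes in $\C^4$, and the rigidity of its solutions.
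\end{abstract}

\section{Introduction}

This paper concerns certain $q$-series of integrals over Hilbert schemes of points and moduli spaces of framed sheaves. They are the correlation functions of gauge theory with adjoint matter \cite{NO}, and S-duality suggests that they should be modular in $q$. Carlsson \cite{Car} (see also \cite{CO}) constructed a vertex operator that computes them on Hilbert schemes. He deduced that they are quasimodular for the plane with a torus preserving the symplectic form. His operator exists for any canonical class, but quasimodularity is then lost.

We determine how it is lost, and restore it by a correction that depends neither on the surface nor on the rank.

\subsection{Correlation functions}

Let $S$ be a smooth projective surface, or $\C^2$ with the action of the $2$-torus, and let $\cK$ be its canonical bundle. Let $\cL$ be a line bundle whose fibers are scaled by an extra $\C^\times$ with weight $m$. If $\cI$ is the universal ideal sheaf, then $E=\chi(\cO,\cL)-\chi(\cI,\cI\otimes\cL)$ is a class of rank $2n$ on $S^{[n]}$. For trivial $\cL$ it is the tangent bundle twisted by $m$. Put
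\[
\langle\alpha\rangle=\frac{\sum_n q^n\int_{S^{[n]}}\alpha\, c_{2n}(E)}{\sum_n q^n\int_{S^{[n]}}c_{2n}(E)}.
\]
The total space of $N_S=\cL\oplus\cK\cL^{-1}$ is a Calabi--Yau fourfold. We write $c_2,c_3,c_4$ for the Chern classes of $TS\oplus N_S$, and set
\[
\sum_{k\ge0}\xi_k=\ch(\cI^\vee)\sqrt{\hat A(TS)/\hat A(N_S)},\qquad
\xi_k(\gamma)=\int_S\xi_k\,\gamma ,
\]
where $\xi_k$ has complex degree $k$ and $\gamma\in H^*(S)$. Chern characters of tautological bundles are linear combinations of the $\xi_k(\gamma)$. All their correlation functions are therefore contained in
\[
F_S=\Big\langle \exp\sum_{k\ge2}\xi_k(u_k)\Big\rangle .
\]
Here $u_k$ is a generic element of $H^*(S)$, with odd coordinates along odd classes. We give $u_k$ \emph{weight} $k$.

For numerically trivial $\cK$, quasimodularity was conjectured by Qin and recently proved in \cite{ACCX,HM,WZ}. For general $\cK$, Okounkov \cite{O} predicted that the coefficients are multiple $q$-zeta values, and Mozgovoy \cite{M} has proved a version of this. That result places the coefficients in a much larger algebra. Our question is what remains of their modularity.

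\subsection{A Prototypical correction}

The first correlation function that fails to be quasimodular is
\[
\langle\xi_3(\gamma)\rangle=\frac{\Sigma}{2}\int_S c_3\gamma,\qquad
\Sigma=\sum_{n\ge1}\frac{n^2q^n}{1-q^n},
\]
compare \cite{O,BFM}. The class $c_3$ belongs to the fourfold, and does not distinguish tangent from normal directions. The same series accounts for the defect in weight six, in that
\[
\langle\xi_6(\gamma)\rangle-\frac{\Sigma^2}{8}\int_Sc_3^2\gamma
\]
is quasimodular. If $u_k$ is regarded as the $k$th derivative of a free boson $u(x)$, both corrections come from the flow of the single Hamiltonian $-\frac14c_3\Sigma\oint (u'')^2dx$.

Our main result, theorem \ref{main}, says that this pattern is complete:
\[
F_S=\sG\,\exp(E_2\sD/24)\,F_S^{\md}.
\]
The weight $N$ coefficients of $F_S^{\md}$ are modular forms of weight $N$, and $\sD$ is an explicit operator. The operator $\sG$ is a product of flows of Hamiltonians $\oint h(u'',u''',\dots)dx$, whose coefficients involve only $q,c_2,c_3,c_4$.

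The content lies in the form of $\sG$. Let $d_N$ be the number of partitions of $N$ with no part $1$. There are $d_N$ connected correlation functions of weight $N$, and only $d_{N+1}-d_N=o(d_N)$ new coefficients of $\sG$ with which to correct them. Moreover $\sG$ commutes with products of vertex operators, so it also corrects the correlation functions in every rank, and it drops out of partition functions.

\subsection{Outline}

Section \ref{background} collects the facts we need about Hilbert schemes and Fock spaces. Section \ref{vo} states the main theorem and proves the cubic relation behind it (theorem \ref{triangle}). Section \ref{quasi} shows that the relation is rigid, and deduces the main theorem.

Section \ref{sheaves} treats framed sheaves, and more generally Nekrasov's gauge origami \cite{N,AKL}. Without equivariant parameters on the plane, modular combinations of observables were found in the physics literature \cite{Ash}. Theorem \ref{rank} gives a statement of this kind for arbitrary parameters. Its constant term is the modular anomaly equation predicted in \cite{MNW,Bil}. Theorem \ref{genera} extends quasimodularity to the $\chi_y$ and elliptic genera, as expected from \cite{Hag}, and proves a converse.

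All statements are identities of formal series. The operator $\sG$ is constructed recursively, and we have no closed formula for it.

\section{Hilbert Schemes and Fock Spaces}
\label{background}

\subsection{Fixed points}

Let $\bA=\Q[t_1,\dots,t_4]/(t_1+\dots+t_4)$, with fraction field $\bK$. We regard $t_1,t_2$ as the Chern roots of $TS$, and $t_3,t_4$ as those of $\cL$ and $\cK\cL^{-1}$. Thus
\[
c_3=-(t_1+t_2)(t_1+t_3)(t_2+t_3),\qquad c_4=t_1t_2t_3t_4.
\]
Put $z_i=e^{t_i}$, and let $*$ invert the $z_i$. For a Laurent polynomial $X=\sum n_\gamma e^\gamma$ write
\[
[X](x)=\prod_\gamma(x-\gamma)^{n_\gamma}.
\]
If $\sum n_\gamma=0$, then $[X^*](x)=[X](-x)$.

We will use all six coordinate planes $A=12,13,\dots,34$ of $\C^4$, and write $\bar A$ for the complementary plane. The following definitions are given for $A=12$, and extend to the others by permuting indices. Set
\[
\tau_A=t_1t_2,\quad \nu_A=t_3t_4,\quad \kappa_A=1-\nu_A/\tau_A,\quad P_A=(1-z_1)(1-z_2),
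\]
and $P=P_AP_{\bar A}=P^*$. The box $(i,j)$ of a partition $\lambda$ has \emph{content} $(j-1)t_1+(i-1)t_2$. At the fixed point $\lambda\in(\C^2)^{[n]}$, the characters of $\cI^\vee|_0$ and of the tangent space are
\[
I_\lambda=1-P_A\sum_{(i,j)\in\lambda}z_1^{j-1}z_2^{i-1},\qquad
T_\lambda=\frac{1-I_\lambda I_\lambda^*}{P_A^*}.
\]
The localization weight is
\[
W_A(\lambda)=[(z_3-1)T_\lambda](0).
\]
It is symmetric in $t_3,t_4$, because $T_\lambda=z_1z_2T_\lambda^*$. The trace of Carlsson's vertex operator \cite[\S4.1]{Car} gives
\begin{equation}\label{NO}
\sum_\lambda q^{|\lambda|}W_A(\lambda)=(q;q)_\infty^{-\kappa_A},\qquad (q;q)_\infty=\prod_{n\ge1}(1-q^n).
\end{equation}

\begin{Lemma}\label{box}
Let $R_\lambda=[-P_{\bar A}I_\lambda]$. If a box of content $\gamma$ can be added to $\lambda$, then $R_\lambda$ has a simple pole at $\gamma$, and
\[
W_A(\lambda+\square)=-\frac{c_3}{c_4}\,W_A(\lambda)\Res_{x=\gamma}R_\lambda(x).
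\]
\end{Lemma}

\begin{proof}
Take $A=12$. Then
\[
T_{\lambda+\square}-T_\lambda=e^{-\gamma}I_\lambda+z_1z_2e^\gamma I_\lambda^*-P_{12}.
\]
The coefficients of $e^\gamma$ and $z_1z_2e^\gamma$ in $I_\lambda$ are $1$ and $0$. This gives the simple pole. It also shows that $(z_3-1)z_1z_2e^\gamma I_\lambda^*$ has no constant term, so we may replace it by its dual $(z_4-z_3z_4)e^{-\gamma}I_\lambda$. The ratio of weights is then the value at $x=0$ of $R_\lambda(x+\gamma)\,[(1-z_3)P_{12}](x)$. The second factor is $-c_3x/c_4+O(x^2)$.
\end{proof}

The constant $-c_3/c_4$ is the same for all six planes.

\subsection{Universality}

\begin{Lemma}\label{universal}
There is a series $f\in\Q[t_1+t_2,t_1t_2,t_3][[q,u_2,u_3,\dots]]$, vanishing at $u=0$, such that $F_S=\exp\int_Sf$ for every $S$ and $\cL$.
\end{Lemma}

\begin{proof}
Let $S$ be projective. By Grothendieck--Riemann--Roch, $c_{2n}(E)$ is a polynomial in classes $\xi_k(\gamma)$. The recursion of \cite[Proposition 3.1]{EGL} converts an integral over $S^{[n]}\times S^l$ of a polynomial in Chern classes of universal ideals, diagonals and $TS$ into a universal integral of the same kind over $S^{[n-1]}\times S^{l+1}$. Classes pulled back from $S^l$ are carried along by the projection formula. Hence every coefficient of $F_S$ is a universal polynomial in the integrals over $S$ of monomials in $u_k$, $t_1+t_2$, $t_1t_2$ and $t_3$.

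Replacing $S$ by $j$ disjoint copies multiplies these integrals by $j$, and replaces $F_S$ by $F_S^j$. The coefficient of $j$ gives $\log F_S=\int_Sf$ with $f$ universal. The same argument holds equivariantly on a projective toric surface. Taking each $u_k$ to be a multiple of the class of one fixed point, and localizing, gives the case of $\C^2$.
\end{proof}

The coefficient of a monomial in $u$ in $f$ is homogeneous in the $t_i$, so it lies in $\Q[[q]]\otimes\bA$.

\subsection{Vertex operators and local Hamiltonians}

We recall the Heisenberg vertex algebra \cite{K} in convenient coordinates. Let $\cF_\nu=\bK[[u_1,u_2,\dots]]\,|\nu\rangle$ be the Fock space of charge $\nu$, completed by weight. For $\chi(p)=\sum_{k\ge0}\chi_kp^k$, put
\[
|\chi\rangle=\exp\Big(\frac1{c_4}\sum_{k\ge1}\chi_ku_k\Big)|\chi_0\rangle .
\]
Expanding in $\chi_1,\chi_2,\dots$ gives a basis, so multilinear maps may be defined by their values on these vectors. The product of vertex operators at $a_1,\dots,a_r$, applied to the vacuum, is
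\[
\sY(\chi^1,\dots,\chi^r)=\prod_{i<j}\exp\Big(\frac{\chi^i(\partial_{a_i})\chi^j(\partial_{a_j})}{c_4}\log(a_j-a_i)\Big)\ \Big|\sum_ie^{a_ip}\chi^i\Big\rangle .
\]
Suppose the arguments have charges $\nu_i$ and total weight $N$, and put $\theta_{ij}=\nu_i\nu_j/c_4$. The coefficient of a monomial of weight $n$ in $\sY$ is then $\prod(a_j-a_i)^{\theta_{ij}}$ times a rational function of the $a_i$, homogeneous of degree $n-N$.

Write $u(x)=\sum_{k\ge1}u_kx^k/k!$. For a polynomial $h(u_1,u_2,\dots)$, write $h[U]=h(U',U'',\dots)$. Since $\log\sY$ is linear in each $\chi^i$, multiplying the $i$th argument by $h$ multiplies $\sY$ by
\begin{equation}\label{insert}
h\Big[u(x)+\sum_{j\ne i}\chi^j(-\partial_x)\log(x-a_j)\Big]\Big|_{x=a_i}.
\end{equation}
The \emph{local Hamiltonian} with density $h$ is defined by
\[
\sH(h)|\chi\rangle=\frac1{c_4}\Res_{x=0}h\big[u(x)+\chi(-\partial_x)\log x\big]\ |\chi\rangle .
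\]
If $h$ has weight $N+1$, it raises weight by $N$. It vanishes when $h$ is a total derivative. The operator $\sT=\frac12\sH(u_1^2)$ multiplies $|\chi\rangle$ by $\sum\chi_ku_{k+1}/c_4$, so applying it to the $i$th argument of $\sY$ has the effect of $\partial_{a_i}$.

\begin{Lemma}\label{ward}
$\sum_i\sY(v_1,\dots,\sH(h)v_i,\dots,v_r)=\sH(h)\sY(v_1,\dots,v_r)$.
\end{Lemma}

\begin{proof}
Take $v_i=|\chi^i\rangle$ and $U=u(x)+\sum_j\chi^j(-\partial_x)\log(x-a_j)$. By (\ref{insert}), the $i$th term is $\sY/c_4$ times the residue of $h[U]$ at $a_i$. The right side is $\sY/c_4$ times the coefficient of $x^{-1}$ in its expansion at infinity. Each coefficient of $h[U]$ in the variables $u_k,\chi^j_k$ is rational in $x$, so this is the residue theorem.
\end{proof}

\subsection{Local Hamiltonians on a surface}

Let $\cP=\Q[u_2,u_3,\dots]=\bigoplus_N\cP_N$, graded by weight. On $\cF_{\nu_A}$ define
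\[
\sD=\tau_A\sT^2-\tfrac13\sH(u_1^3).
\]
We have $[\partial_{u_1},\sH(h)]=\sH(\partial_{u_1}h)$ and $\sH(u_1)=1/\tau_A$. Therefore $\sD$, and $\sH(h)$ for $h\in\cP$, commute with $\partial_{u_1}$, and act on series not involving $u_1$.

Drop the index $A$, and write $\chi=\nu\xi$ with $\xi_0=1$, $\xi_1=0$. These operators multiply $|\chi\rangle=\exp(\sum u_k\xi_k/\tau)|\nu\rangle$ by $\ell/\tau$, where $\ell$ is respectively
\begin{align*}
\ell_h&=\nu^{-1}\Res_{x=0}h\big[u(x)+\nu\,\xi(-\partial_x)\log x\big]\Big|_{u_1=0},\\
\ell_{\sD}&=\tau\sum_{k\ge0}u_{k+2}\xi_k+\Big(\sum_{k\ge2}u_{k+1}\xi_k\Big)^2-\tfrac13\ell_{u_1^3}.
\end{align*}
These are polynomial in $\tau$ and $\nu$, since the residue vanishes at $\nu=0$. They therefore make sense on any surface, with $\tau=c_2(TS)$ and $\nu=c_2(N_S)$. On a surface, $\sH(h)$ and $\sD$ denote the differential operators in the $u_k\in H^*(S)$ that multiply $\exp\int_S\sum u_k\xi_k$ by $\int_S\ell(u,\xi)$, for generic $\xi_k\in H^*(S)$. The coefficients of $h$ may be polynomials in $c_2,c_3,c_4$.

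\begin{Lemma}\label{flow}
Let $\mathsf X$ be one of these operators, and let $g$ be a series of the type in lemma \ref{universal}. There is a series $g'$ of the same type, independent of $S$, such that
\[
e^{\mathsf X}\exp\int_Sg=\exp\int_Sg'.
\]
The same holds for any multiple of $\mathsf X$ by an element of $\Q[[q]]$.
\end{Lemma}

\begin{proof}
Each $\xi_k$ with $k\geq2$ in $\ell$ acts as the gradient in $u_k$. On $\exp\int_Sg$ this produces a factor $\partial_{u_k}g$. On a factor produced earlier, it gives the derivative of that factor times the class of the diagonal, which restricts to $\tau$ on the diagonal. So $\mathsf X$ multiplies $\exp\int_Sg$ by $\int_S\ell\{g\}$, where
\[
\ell\{g\}=\ :\!\ell\big(u,\ \partial_ug+\tau\partial_u\big)\!:\,1
\]
and the explicit factors $u_k$ stand on the left. Since $\mathsf X$ raises weight, the equation $\dot g=\ell\{g\}$ can be integrated weight by weight, with polynomial coefficients.
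\end{proof}

\section{The Vertex Operators of the Six Planes}
\label{vo}

Let $\chi_\lambda(p)=\nu_A\sum_k\xi_k|_{(\lambda,0)}\,p^k$, and define
\[
v_A=(q;q)_\infty^{\kappa_A}\sum_\lambda q^{|\lambda|}W_A(\lambda)\,|\chi_\lambda\rangle .
\]
By localization, $v_{12}=F_{\C^2}|\nu_{12}\rangle$. The vertex operators of the $v_A$ are additive, formal versions of the D4 $qq$-characters of Kimura and Noshita \cite{KN}.

\subsection{Strategy}

We do not compute the correlation functions. Instead we proceed as follows.
\begin{enumerate}
\item Find a relation among the $v_A$ whose coefficients do not involve $q$.
\item Show that its solutions are determined, up to flows of local Hamiltonians, by their dependence on $u_2$ alone.
\item Read off this dependence from (\ref{NO}), where it is visibly quasimodular.
\end{enumerate}

\subsection{The Main theorem}

Normalize the Eisenstein series $E_2,E_4,E_6$ to have constant term $1$. Let $QM_N$ be the weight $N$ part of $\Q[E_2,E_4,E_6]$.

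\begin{Theorem}\label{main}
There exist densities
\[
h_N\in\Q[[q]]\otimes c_3\Q[c_2,c_3,c_4]\otimes\cP_N\qquad(N\ge4),
\]
and a series $f^{\md}$ as in lemma \ref{universal} whose weight $N$ coefficients are modular forms of weight $N$, such that for every $S$ and $\cL$,
\[
F_S=\sG\,\exp\Big(\frac{E_2}{24}\sD\Big)\exp\int_Sf^{\md},\qquad
\sG=e^{\sH(h_4)}e^{\sH(h_5)}e^{\sH(h_6)}\cdots .
\]
In particular, the weight $N$ coefficients of $\sG^{-1}F_S$ are quasimodular of weight $N$.
\end{Theorem}

When $c_1(\cK)=0$ we have $c_3=0$ and $\sG=1$. This recovers the quasimodularity results of \cite{Car,ACCX,HM,WZ}.

The relation in step 1 involves the three planes $12,13,14$ through the first axis. Place them at $a_1,a_2,a_3$, and put $x=a_2-a_1$, $y=a_3-a_2$, $s=x+y$. Their exponents
\[
\theta_{12}=t_4/t_1,\qquad\theta_{23}=t_2/t_1,\qquad\theta_{13}=t_3/t_1
\]
add up to $-1$. Let $\Theta=x^{\theta_{12}}y^{\theta_{23}}s^{\theta_{13}}$. Consider series $F=\Theta\sum_{k\le k_0}F_k$, with $F_k\in\bK[x^{\pm1},y^{\pm1},s^{\pm1}]$ homogeneous of degree $k$. Integration of $a_2$ from $a_1$ to $a_3$ is defined on them, up to a constant factor, by the beta integral:
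\[
\int\Theta\,x^iy^js^l=\frac{B(\theta_{12}+i+1,\theta_{23}+j+1)}{B(\theta_{12}+1,\theta_{23}+1)}\ s^{i+j+l}.
\]
Call $F$ \emph{admissible} if $\int\phi F\in\bK[s]$ for every polynomial $\phi(x,y)$. If $F$ also involves $q$, $a_1$ or the $u_k$, we impose this on each coefficient.

The series $\Theta$ is admissible. A series is admissible exactly when its homogeneous components are. Admissibility is preserved by multiplication by polynomials. It is also preserved by derivatives and constant shifts in the $a_i$, because $\int\partial_xF=\int\partial_yF=\partial_s\int F$.

\begin{Theorem}[triangle relation]\label{triangle}
$\sY(v_{12},v_{13},v_{14})$ is admissible.
\end{Theorem}

The proof combines a cancellation of poles, of the kind familiar from $qq$-characters \cite{N}, with a vanishing at triple points that resembles the wheel condition of \cite{FO}. Bilinear identities among these observables, in the limit $t_2\to0$, appear in \cite{GN}.

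\subsection{A Special case}

We first see what admissibility says about the simplest singular series.

\begin{Lemma}\label{pure}
(a) If $n\ge3$ and $\Theta(C_1x^{-n}+C_2y^{-n}+C_3s^{-n})$ is admissible, then $C_1=C_2=C_3=0$.

(b) $\Theta(\theta_{12}x^{-2}+\theta_{23}y^{-2}+\theta_{13}s^{-2})$ is not admissible.
\end{Lemma}

\begin{proof}
Treat $\theta_{12},\theta_{23}$ as independent complex variables, and omit the normalizing beta function.

(a) For $\phi=y,x,xy$ the integral is a multiple of a negative power of $s$, so it vanishes. This gives three linear equations for the $C_i$. Near $\theta_{12}=\theta_{23}=n-1$, the $(1,1)$ entry of their matrix has a simple pole in $\theta_{12}$, and the $(2,2)$ entry has one in $\theta_{23}$. The other entries are convergent integrals, and the $(3,3)$ entry is positive. Hence the determinant is not zero.

(b) For $\phi=y$, the coefficient of $s^{-1}$ has a pole at $\theta_{12}=1$, so it is not zero.
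\end{proof}

\subsection{Proof of the triangle relation}

We begin with arbitrary planes $A_1,\dots,A_r$. Put
\[
b_i=a_i+\tfrac12\sum_{k\in A_i}t_k,\qquad \Pi_{ij}=P_{\bar A_i}P_{\bar A_j}^*/P .
\]
A box of content $\gamma$ in the $i$th partition has \emph{position} $b_i+\gamma$. By the definition of $\xi$,
\begin{equation}\label{pairing}
\frac{\chi_{\lambda^i}(p)\chi_{\lambda^j}(-p)}{c_4}=e^{(b_i-a_i-b_j+a_j)p}\,\big(\Pi_{ij}I_{\lambda^i}I_{\lambda^j}^*\big)\Big|_{t\mapsto pt}.
\end{equation}
Therefore
\begin{equation}\label{sum}
\sY(v_{A_1},\dots,v_{A_r})=Z_{pert}\prod_i(q;q)_\infty^{\kappa_{A_i}}\sum_{\vec\lambda}q^{|\vec\lambda|}\,W(\vec\lambda)\,\Big|\sum_ie^{a_ip}\chi_{\lambda^i}\Big\rangle ,
\end{equation}
where $Z_{pert}$ is the scalar factor of $\sY$ for empty partitions, and
\[
W(\vec\lambda)=\prod_iW_{A_i}(\lambda^i)\prod_{i<j}\big[\Pi_{ij}(I_{\lambda^i}I_{\lambda^j}^*-1)\big](b_j-b_i)
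\]
is expanded at large differences.

A box at position $x_0$ contributes $-c_4p^2e^{x_0p}$, times a fixed series symmetric in the $t_k$, to $\sum e^{a_ip}\chi_{\lambda^i}$. The coefficients of the last vector in (\ref{sum}) are thus symmetric polynomials in the positions of all the boxes, with coefficients polynomial in the $b_i$. Also $\Pi_{ij}P_{A_j}^*=P_{\bar A_i}$ and $\Pi_{ij}P_{A_i}=P_{\bar A_j}^*$. So by lemma \ref{box}, adding a box at $x_0$ to any of the partitions multiplies $W$ by
\begin{equation}\label{add}
-\frac{c_3}{c_4}\Res_{x=x_0}R(x),\qquad R(x)=\prod_iR_{\lambda^i}(x-b_i),
\end{equation}
and multiplies $R(x)$ by $[P](x-x_0)$.

Now take the planes $12,13,14$, with rows of partitions along the first axis. By homogeneity we may set $t_1=1$. Let
\[
y_1=b_2-b_1,\qquad y_2=b_3-b_2,\qquad y_3=b_1-b_3,
\]
\[
\alpha=(-t_3,-t_4,-t_2),\qquad\beta=(1+t_2,1+t_3,1+t_4).
\]
Then $\sum y_i=0$, $\sum\alpha_i=1$ and $\sum\beta_i=2$. Call the lines $y_i+\alpha_i\in\Z$ and $y_i+\beta_i\in\Z$ \emph{special}. Write $(x)_n=\Gamma(x+n)/\Gamma(x)$.

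\begin{Lemma}\label{poles}
(a) For each triple of partitions there are integers $n_i$ with sum zero, and rational functions $r_i(y_i)$ without poles on special lines, such that
\[
W(\lambda,\mu,\rho)=\prod_{i=1}^3\frac{(y_i+\alpha_i)_{n_i}}{(y_i+\beta_i)_{n_i}}\,r_i(y_i).
\]

(b) Let $\phi$ be a symmetric polynomial in the positions of $n$ boxes, with coefficients polynomial in the $b_i$. Then $\sum_{|\lambda|+|\mu|+|\rho|=n}W\phi$ has poles only on special lines.
\end{Lemma}

\begin{proof}
By cyclic symmetry it is enough to study the factor that depends on $y_1$. Write $z=z_1$. Then $\Pi_{12}=(zz_3-z_2^{-1})/(1-z)$, and
\[
I_\lambda=\sum_{i\ge0}z_2^i(z^{\lambda_{i+1}}-z^{\lambda_i}),\qquad
I_\mu^*=\sum_{j\ge0}z_3^{-j}(z^{-\mu_{j+1}}-z^{-\mu_j}),
\]
where the terms with $\lambda_0,\mu_0$ are omitted. The order of vanishing at $y_1=d+it_2-jt_3$ is the coefficient of $z^dz_2^iz_3^{-j}$ in $\Pi_{12}(I_\lambda I_\mu^*-1)$.

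With $n_1=\mu_1-\lambda_1$, the coefficients of $z_3$ and $z_2^{-1}$ are $z(z^{-n_1}-1)/(1-z)$ and $-(z^{-n_1}-1)/(1-z)$. This proves (a). For all other $(i,j)$ with a negative entry, the coefficients are nonnegative because $\lambda$ and $\mu$ are nonincreasing.

Let $i,j\ge0$, and put
\[
(l_-,l,l_+)=(\lambda_i,\lambda_{i+1},\lambda_{i+2}),\quad
(k_-,k,k_+)=(\mu_j+d,\mu_{j+1}+d,\mu_{j+2}+d),
\]
with $\lambda_0=\mu_0=\infty$. The order of vanishing is
\[
-\mathbf 1_{k_+\le l<k}+\mathbf 1_{k_+\le l_-<k}-\mathbf 1_{l_+\le k<l}+\mathbf 1_{l_+\le k_-<l}.
\]
Thus poles are simple. A pole occurs exactly when $l\ne k$ and exchanging $l$ with $k$ leaves both sequences nonincreasing. This exchange pairs off the singular terms, and we claim that the residues in each pair cancel.

Say $l>k$, and let $y_1=d+it_2-jt_3+\delta$. Shorten row $i+1$ of $\lambda$ to length $k$, obtaining $\lambda^0$. The weight $W(\lambda^0,\mu,\rho)$ is regular at $\delta=0$. The two paired triples arise from $(\lambda^0,\mu,\rho)$ by adding boxes at positions $x_0+\epsilon+c$, for $0\le c<l-k$. Here $\epsilon=0$ if they are added to $\lambda^0$, and $\epsilon=\delta$ if they are added to $\mu$. Let $R$ be the function in (\ref{add}) for $(\lambda^0,\mu,\rho)$. Near $x_0$,
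\[
R(x)=\frac{\text{regular}}{(x-x_0)(x-x_0-\delta)},
\]
so the first box contributes opposite polar parts in $\delta$ to the two terms.

The function $[P]$ has a simple pole at $1$, and neither zeros nor poles at $2,3,\dots$. Lemma \ref{box}, applied to the intermediate partitions, then shows that each factor of $R$ is regular at $x_0+c$ for $0<c<l-k$, also at $\delta=0$. Each later box therefore contributes a fixed constant times $R(x_0+\epsilon+c)$. These contributions agree at $\delta=0$, as do the two values of $\phi$. This proves (b).
\end{proof}

Let $g_{a,b}(x)$ be the asymptotic series of $\Gamma(x+a)/\Gamma(x+b)$. By \cite{TE},
\begin{equation}\label{TE}
g_{a,b}(x)=e^{a\partial}\Big(\frac{\partial}{e^\partial-1}\Big)^{a-b+1}x^{a-b}.
\end{equation}
For $\alpha'\in\alpha+\Z^3$ and $\beta'\in\beta+\Z^3$, put
\[
G(\alpha',\beta')=g_{\alpha_1',\beta_1'}(y_1)\,g_{\alpha_2',\beta_2'}(y_2)\,g_{1-\beta_3',1-\alpha_3'}(-y_3).
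\]
Raising $\alpha_i'$ by one multiplies $G$ by $\pm(y_i+\alpha_i')$. Lowering $\beta_i'$ by one multiplies it by $\pm(y_i+\beta_i'-1)$.

\begin{Lemma}\label{gamma}
If $\sum\alpha_i'\ge1$ and $\sum\beta_i'\le2$, then $G(\alpha',\beta')$ is admissible.
\end{Lemma}

\begin{proof}
After a constant shift, $(y_1,y_2,-y_3)=(x,y,s)$. Polynomials are spanned by the products $(x+\alpha_1')_k(y+\alpha_2')_l$, which only raise $\alpha'$. So it suffices to compute $\int G$. Convolution commutes with derivatives. By (\ref{TE}), the convolution of the first two factors is a constant times $g_{\alpha_1'+\alpha_2',\,\beta_1'+\beta_2'-1}(s)$. Hence $\int G$ is a constant times the expansion of
\[
\frac{\Gamma(s+\alpha_1'+\alpha_2')}{\Gamma(s+1-\alpha_3')}\cdot
\frac{\Gamma(s+1-\beta_3')}{\Gamma(s+\beta_1'+\beta_2'-1)}.
\]
Both fractions are polynomials.
\end{proof}

\begin{proof}[Proof of theorem \ref{triangle}]
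By the formula for $\Pi_{12}$, the factor $g(y_1)$ of $Z_{pert}$ has leading term $y_1^{t_4}$ and satisfies
\[
g(y_1)/g(y_1-1)=(y_1-1-t_3)/(y_1+t_2).
\]
So it equals $g_{\alpha_1,\beta_1}(y_1)$. The other two factors are found in the same way, and $Z_{pert}=G(\alpha,\beta)$. We must show that $G(\alpha,\beta)\sum W\phi$ is admissible, for the sum in lemma \ref{poles}(b).

Choose $M\ge1$ at least as large as all the $|n_i|$ that occur. Then
\[
G(\alpha,\beta)\sum W\phi=\pm\,G(\alpha-M,\beta+M)\,\Xi,
\]
\[
\Xi=\sum\phi\prod_i(y_i+\alpha_i-M)_{M+n_i}\,(y_i+\beta_i+n_i)_{M-n_i}\,r_i(y_i).
\]
No term of $\Xi$ has a pole on a special line, and the sum has no other poles. So $\Xi$ is a polynomial.

Put $X_i=M-y_i-\alpha_i$ and $X_i'=y_i+\beta_i+M-1$, so that $\sum X_i=\sum X_i'=3M-1$. Up to constants, the two Pochhammer symbols in $\Xi$ are $\binom{X_i}{M+n_i}$ and $\binom{X_i'}{M-n_i}$. Since $\sum(M\pm n_i)=3M$, every term of $\Xi$ vanishes on the two finite sets
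\[
\{X_1,X_2,X_3\in\Z_{\ge0}\},\qquad\{X_1',X_2',X_3'\in\Z_{\ge0}\}.
\]
By Newton interpolation, the ideal of the first set is spanned by the $\binom{X_1}{k}\binom{X_2}{l}$ with $k+l\ge3M$, and likewise for the second. The sets are disjoint, so $\Xi$ lies in the product of their ideals.

Multiplication by a spanning element of the first ideal raises the sum of the first parameters of $G(\alpha-M,\beta+M)$ from $1-3M$ to at least $1$. One from the second ideal lowers the sum of the second parameters from $2+3M$ to at most $2$. Lemma \ref{gamma} completes the proof.
\end{proof}

\section{Rigidity and Quasimodularity}
\label{quasi}

\subsection{The Linearized relation}

Write $\tau_i,\nu_i$, for $i=1,2,3$, for the constants of the planes $12,13,14$.

\begin{Proposition}\label{rigid}
Let $g_A\in\bA\otimes\cP_N$, $N\ge2$, be a family indexed by the six planes and equivariant under $S_4$. Suppose that $g_A$ contains no pure power of $u_2$, that $t_1+t_2$ divides $g_{13}$, and that the first order term in $\epsilon$ of
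\[
\sY\big((1+\epsilon g_{12}/\tau_1)|\nu_1\rangle,\ (1+\epsilon g_{13}/\tau_2)|\nu_2\rangle,\ (1+\epsilon g_{14}/\tau_3)|\nu_3\rangle\big)
\]
is admissible. Then there is $h\in c_3\Q[c_2,c_3,c_4]\otimes\cP_{N+1}$ such that
\[
\tau_A\sH(h)|\nu_A\rangle=g_A|\nu_A\rangle\quad\text{for all }A.
\]
\end{Proposition}

\begin{proof}
For $h\in\cP$ and any vector $v$,
\begin{equation}\label{u2}
\sH(h)v=0\quad\text{at}\quad u_3=u_4=\dots=0.
\end{equation}
Indeed, each argument of $h$ is then a constant plus $O(x^{-2})$, and there is no residue. By this and lemma \ref{ward}, any family coming from an $h$ as in the conclusion satisfies the hypotheses. It thus suffices to match the terms of highest polynomial degree $d$ in the $u_k$, and use induction on $d$.

The \emph{symbol} $\hat g(p_1,\dots,p_d)$ of a form $g$ of degree $d$ is the coefficient of $\epsilon_1\cdots\epsilon_d$ after substituting $u_k=\sum\epsilon_jp_j^k$. It is symmetric, and it is divisible by $(p_1\cdots p_d)^2$ exactly when $g$ does not involve $u_1$. Write $g_1,g_2,g_3$ for $g_{12},g_{13},g_{14}$, and let the degree $d$ part of $g_i$ have symbol $p_1\cdots p_d\,Q_i$.

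By (\ref{insert}), the first order term equals $\Theta\Phi\exp(\sum\nu_iu(a_i)/c_4)$, where
\[
\Phi=\sum_i\frac1{\tau_i}\,g_i\Big[u(x)+\sum_{j\ne i}\nu_j\log(x-a_j)\Big]\Big|_{x=a_i}.
\]
The inverse of the exponential has polynomial coefficients, so $\Theta\Phi$ is admissible.

Take the part of $\Phi$ of degree $d-1$ in $u$, and form its symbol in $w=(p_2,\dots,p_d)$. Let $\zeta=p_2+\dots+p_d$. Modulo series with coefficients polynomial in the $a_i$, this symbol is $p_2\cdots p_d$ times
\[
\sum_{i\ne j}\theta_{ij}e^{\zeta a_i}Q_i(\partial_{a_i},w)\frac1{a_i-a_j}\ \equiv\
\sum_{i<j}\theta_{ij}e^{\zeta a_j}\Delta_{ij}(\partial_{a_i})\frac1{a_i-a_j},
\]
where
\[
\Delta_{ij}(p)=Q_i(p-\zeta,w)-Q_j(-p,w).
\]
Here we used $e^{\zeta x}Q(\partial_x)x^{-1}\equiv Q(\partial_x-\zeta)x^{-1}$.

Suppose the $\Delta_{ij}$ are not all zero, and let $n-1$ be their largest degree in $p$. The homogeneous component of lowest degree in the $a_i$ shows that
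\begin{equation}\label{leading}
\Theta\sum_{i<j}\theta_{ij}\,\frac{[p^{n-1}]\Delta_{ij}}{(a_i-a_j)^n}
\end{equation}
is admissible. By lemma \ref{pure}(a), $n\le2$. So in all cases each $\Delta_{ij}$ has degree at most one in $p$.

It follows that $(Q_1-Q_2)(p-\zeta,w)=\Delta_{13}-\Delta_{23}$ has degree at most one in $p$. Being symmetric and divisible by $p_1\cdots p_d$, the polynomial $Q_1-Q_2$ is a constant times this monomial. The monomial corresponds to $u_2^d$, so the constant is zero. By equivariance, all six planes have the same polynomial $Q$. Its coefficients are symmetric in the $t_i$ and divisible by $t_1+t_2$, hence divisible by $c_3$.

The three $\Delta_{ij}$ now equal one polynomial $\Delta$. It cannot have degree one, by (\ref{leading}) and lemma \ref{pure}(b). Since $\Delta(\zeta-p)=-\Delta(p)$, it is zero.

This says that $Q$ is symmetric in all of $p_0,\dots,p_d$, as a function on the hyperplane $p_0+\dots+p_d=0$. Therefore $Q=p_0\cdots p_d\,Q'$ there, with $Q'$ symmetric. (For $d=1$, use that $Q$ is even and vanishes at $0$.) Extend $Q'$ to a symmetric polynomial by orthogonal projection to the hyperplane, and let $h$ have symbol $\hat h=(p_0\cdots p_d)^2Q'$. Then $\tau_A\sH(h)|\nu_A\rangle$ has degree at most $d$, and its degree $d$ part has symbol
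\[
\Res_{x=0}e^{(p_1+\dots+p_d)x}\,\hat h(\partial_x,p_1,\dots,p_d)\log x=\frac{\hat h}{p_0}\Big|_{p_0=-p_1-\dots-p_d}=p_1\cdots p_d\,Q .
\]
This completes the induction step.
\end{proof}

\subsection{Proof of the main theorem}

Call a family $w_A=\exp(f_A/\tau_A)|\nu_A\rangle$ a \emph{solution} if:
\begin{enumerate}
\item $f_A=\sum_{N\ge2}f_A^{(N)}$ with $f_A^{(N)}\in\Q[[q]]\otimes\bA\otimes\cP_N$, equivariantly under $S_4$;
\item $t_1+t_2$ divides $f_{13}$;
\item $\sY(w_{12},w_{13},w_{14})$ is admissible.
\end{enumerate}
By homogeneity, the last condition holds separately in each total weight of the arguments. The \emph{$u_2$-part} of a solution is its restriction to $u_3=u_4=\dots=0$.

The family $v_A$ is a solution. Conditions 1 and 3 are lemma \ref{universal} and theorem \ref{triangle}. For condition 2, let $t_1+t_2=0$. Then $W_{13}(\lambda)=0$ for $\lambda\ne\emptyset$, because $t_1$ is a tangent weight, and the $\hat A$ factors in $\chi_\emptyset$ cancel.

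Solutions are preserved by $e^{\sH(h)}$, for densities $h$ as in theorem \ref{main}, by lemmas \ref{ward} and \ref{flow}. By (\ref{u2}), the $u_2$-part does not change.

They are also preserved by $\exp(E_2\sD/24)$. Condition 1 follows from lemma \ref{flow}, and condition 3 from
\begin{equation}\label{heat}
\sum_i\sY(\dots,\sD w_i,\dots)=\Big(\sum_i\tau_i\partial_{a_i}^2-\tfrac13\sH(u_1^3)\Big)\sY(w_1,\dots,w_r).
\end{equation}
The formula for $\ell_\sD$ shows that $\sD$ acts on $u_2$-parts by
\begin{equation}\label{Du2}
\kappa_Au_2-2u_2^2\partial_{u_2}.
\end{equation}
In particular $\sD|\nu_A\rangle=\kappa_Au_2|\nu_A\rangle$. Condition 2 follows, as $t_1+t_2$ divides the numerator of $\kappa_{13}$.

We compute the $u_2$-part of $v_A$. Let $\vartheta=q\,d/dq$ and $\eta=q^{1/24}(q;q)_\infty$. At the fixed point $\lambda$ we have $\xi_2=\tau(\kappa/24-|\lambda|)$. By (\ref{NO}), the $u_2$-part is
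\begin{equation}\label{eta}
\sum_{d\ge0}\frac{(-u_2)^d}{d!}\,\eta_d,\qquad \eta_d=\eta^\kappa\vartheta^d\eta^{-\kappa}.
\end{equation}
We have $\eta_{d+1}=(\vartheta-\kappa E_2/24)\eta_d$, so $\eta_d$ is quasimodular of weight $2d$. The commutator $[\partial_{E_2},\vartheta]$ is $N/12$ on $QM_N$ \cite{Z}. By induction,
\[
24\,\partial_{E_2}\eta_d=d(2d-2-\kappa)\,\eta_{d-1}.
\]
So $24\,\partial_{E_2}$ acts on (\ref{eta}) as the operator (\ref{Du2}).

\medskip
\noindent\emph{Step 1: there is a quasimodular solution with $u_2$-part (\ref{eta}).}
Start from $v_A$. Suppose we have reached a solution with this $u_2$-part, in which $f_A^{(n)}$ has coefficients in $QM_n$ for all $n<N$. Let $\pi$ be a $\Q$-linear projection of $\Q[[q]]$ with kernel $QM_N$, and apply it to the weight $N$ part of condition 3. It kills all products of lower terms.

Hence $g_A=\pi f_A^{(N)}$ satisfies the hypotheses of proposition \ref{rigid}, with coefficients extended to $\Q[[q]]$. It contains no power of $u_2$, by (\ref{eta}). Let $h$ be the resulting density. Applying $e^{-\sH(h)}$ fixes the lower terms and replaces $f_A^{(N)}$ by $(1-\pi)f_A^{(N)}$, which has coefficients in $QM_N$. In the limit we obtain the required solution.

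\medskip
\noindent\emph{Step 2: the dependence on $E_2$.}
Since $E_2,E_4,E_6$ are algebraically independent, we may set $E_2=0$ in this solution. The result $v_A^{\md}=\exp(f_A^{\md}/\tau_A)|\nu_A\rangle$ is a solution with modular coefficients. Then
\[
\tilde v_A=\exp(E_2\sD/24)\,v_A^{\md}
\]
is a solution as well. By Taylor's formula in $E_2$, its $u_2$-part is (\ref{eta}).

\medskip
\noindent\emph{Step 3: comparison.}
Suppose two solutions have the same $u_2$-part and agree in weights below $N$. The difference of their $f_A^{(N)}$ then satisfies the hypotheses of proposition \ref{rigid}, so a flow $e^{\sH(h_{N+1})}$ makes them agree in weight $N$. The solutions $v_A$ and $\tilde v_A$ agree through weight two. Therefore
\begin{equation}\label{local}
v_A=\sG\exp(E_2\sD/24)\,v_A^{\md}\quad\text{for all }A,
\end{equation}
with $\sG$ of the stated form. This is theorem \ref{main} for $\C^2$, with $f^{\md}=f^{\md}_{12}$.

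By lemmas \ref{universal} and \ref{flow}, each side of the theorem is the exponential of the integral of a universal series. The case of $\C^2$ shows that the two series are equal. \qed

\subsection{An Example}\label{example}

Modulo total derivatives,
\[
h_4=b\,u_2^2,\qquad h_5=0,\qquad h_6=b'u_2^3+b''u_3^2,\qquad h_7=0.
\]
From the definition of $\sH$,
\[
\sH(u_2^2)=-\frac{2u_3}{\tau}-2\sum_{k\ge1}u_{k+3}\partial_{u_k},\qquad
\tau\sH(u_2^3)|\nu\rangle=\Big(-6u_2u_3+\frac\nu2u_5\Big)|\nu\rangle ,
\]
and $\sH(u_3^2)|\nu\rangle$ is a multiple of $u_5|\nu\rangle$. Since $\tilde v_A$ has no terms of odd weight, the coefficients of $u_3$ and $u_2u_3$ in $f$ are $-2b$ and $-6b'$.

The first is a symmetric cubic in the $t_i$, hence a multiple of $c_3$, and we may compute it at $t_3=0$. There $W_{12}(\lambda)=1$, and
\[
\xi_3|_{(\lambda,0)}=-\tfrac12t_1t_2\Big(t_1\sum\lambda_i^2+t_2\sum(\lambda_j^t)^2\Big)
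\]
has average $c_3\Sigma/2$. Differentiating this average in $u_2$ has the effect of $-\vartheta$. Thus
\begin{equation}\label{bb}
b=-\frac{c_3}{4}\Sigma,\qquad b'=\frac{c_3}{12}\,\vartheta\Sigma .
\end{equation}
In weight six, $\sG$ only adds $2b^2u_6$ to $f$. This gives both formulas of the introduction.

\section{The Moduli of Sheaves}
\label{sheaves}

\subsection{Correlation functions in higher rank}

Let $\cM(r,n)$ be the moduli space of framed torsion-free sheaves of rank $r$ on $\mathbb P^2$, with universal sheaf $\mathcal E$. At a fixed point, $\mathcal E^\vee|_0$ has character $\sum e^{a_i}I_{\lambda^i}$, and the tangent space has character $\sum_{i,j}T_{ij}$, where
\[
T_{ij}=e^{a_i-a_j}(1-I_{\lambda^i}I_{\lambda^j}^*)/P_{12}^*=z_1z_2T_{ji}^* .
\]
When all $A_i=12$, this gives
\begin{equation}\label{halves}
e^{a_i-a_j}\Pi_{ij}(I_{\lambda^i}I_{\lambda^j}^*-1)=(z_3-1)T_{ij}+\big((z_3-1)T_{ji}\big)^* .
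\end{equation}
So $W(\vec\lambda)$ is the product of $(w+m)/w$ over the tangent weights $w$, with $m=t_3$. Formula (\ref{sum}) becomes the expansion at large $a_i-a_j$ of
\[
Z_{pert}\,(q;q)_\infty^{r\kappa_{12}}\sum_nq^n\int_{\cM(r,n)}e(T\cM\otimes e^m)\,\exp\sum_{k\ge1}\xi_k(u_k),
\]
where $\xi$ is now built from $\mathcal E$ in place of $\cI$. For general planes, $W$ is the gauge origami measure of \cite{N}.

\begin{Theorem}\label{rank}
For any planes $A_1,\dots,A_r$, and with the $\sG$ of theorem \ref{main},
\[
\sY(v_{A_1},\dots,v_{A_r})=\sG\exp\Big(\frac{E_2}{24}\Big(\sum_i\tau_{A_i}\partial_{a_i}^2-\tfrac13\sH(u_1^3)\Big)\Big)\sY(v_{A_1}^{\md},\dots,v_{A_r}^{\md}).
\]
In $\prod(a_j-a_i)^{-\theta_{ij}}\,\sG^{-1}\sY$, the terms of weight $n$ in $u$ and degree $n-N$ in $a$ are quasimodular of weight $N$.
\end{Theorem}

\begin{proof}
Substitute (\ref{local}), and exponentiate lemma \ref{ward} and (\ref{heat}).
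\end{proof}

The Hamiltonians here raise weight, so they disappear at $u=0$. The partition function $Z=\sY|_{u=0}$ is therefore quasimodular with no correction, and $24\,\partial_{E_2}Z=\sum\tau_{A_i}\partial_{a_i}^2Z$.

\subsection{A Characterization of the elliptic genus}

Let $\sigma(x)=x+O(x^3)$ be odd and holomorphic near $0$, and let $\omega=\log(\sigma(x)/x)$. For small distinct $a_i$, define a multilinear function by
\begin{multline*}
\log Z_\sigma(\chi^1,\dots,\chi^r)=\frac1{c_4}\sum_{i<j}\chi^i(\partial_{a_i})\chi^j(\partial_{a_j})\log\sigma(a_j-a_i)\\
+\frac1{2c_4}\sum_i\big(\chi^i(\partial)\chi^i(-\partial)\omega\big)(0).
\end{multline*}
By (\ref{pairing}), and (\ref{halves}) for $i=j$, the series $Z_\sigma(v_{A_1},\dots,v_{A_r})$ is the sum (\ref{sum}) at $u=0$, with each linear factor $w$ of $W$ replaced by $\sigma(w)$ and a modified prefactor. For framed sheaves it is
\[
Z_{pert,\sigma}\,(q;q)_\infty^{r\kappa_{12}}\sum_nq^n\int_{\cM(r,n)}\prod_w\frac{w\,\sigma(w+m)}{\sigma(w)} .
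\]
Here $w$ runs over the Chern roots, and $Z_{pert,\sigma}=Z_\sigma(\chi_\emptyset,\dots,\chi_\emptyset)$ does not depend on $q$. Let $Z_\sigma^{(N)}$ be the part of total weight $N$. It is the term of degree $N$ in the expansion at small $t_1,t_2,m$.

Call $\sigma$ \emph{elliptic} if it is $e^{cx^2}$ times a Weierstrass sigma function, with arbitrary invariants $g_2,g_3$. This includes $x$ and $2\sinh(x/2)$. The integrals are then the elliptic genus and its degenerations.

\begin{Theorem}\label{genera}
(a) If $\sigma$ is elliptic, then for any planes $A_1,\dots,A_r$, the ratio $Z_\sigma^{(N)}/Z_\sigma^{(0)}$ is quasimodular of weight $N$ in $q$.

(b) Conversely, consider framed sheaves of some rank $r\ge3$. If $Z_\sigma^{(5)}/Z_\sigma^{(0)}$ lies in $\C[E_2,E_4,E_6]$ for generic $t$ and $a$, then $\sigma$ is elliptic.
\end{Theorem}

\begin{proof}
We need the analogue of lemma \ref{ward}. Let $\psi(p)=\sum_{k\ge2}\psi_kp^k$, and consider the generating series $h=\exp(\sum\psi_ku_k/c_4)$ of elements of $\cP$. Then
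\[
\sH(h)|\chi\rangle=\frac1{c_4}\Res_{x=0}\exp\Big(\frac{\psi(\partial_x)\chi(-\partial_x)}{c_4}\log x\Big)\,|\chi+e^{xp}\psi\rangle .
\]
By Taylor's formula, applying $\sH(h)$ to the $i$th argument of $Z_\sigma$ gives $1/c_4$ times the residue at $x=a_i$ of $Z_\sigma(\psi,\chi^1,\dots,\chi^r)$, with $\psi$ placed at $x$. Expanding in $\psi$, we obtain for $h\in\cP$
\begin{equation}\label{wardsigma}
\sum_iZ_\sigma(\dots,\sH(h)\chi^i,\dots)=\frac{Z_\sigma(\chi^1,\dots,\chi^r)}{c_4}\sum_i\Res_{x=a_i}h^\sigma[U].
\end{equation}
Here $U=\sum_j\chi^j(-\partial_x)\log\sigma(x-a_j)$, and $h^\sigma\in\cP\otimes\C$ is $h$ plus terms of lower polynomial degree. So $h^\sigma[U]$ is a polynomial in translates of $\wp=-(\log\sigma)''$ and its derivatives.

(a) If $g_2^3\ne27g_3^2$, then $\wp$ is doubly periodic and the residues add up to zero. By continuity this holds for all $g_2,g_3$. Thus $Z_\sigma$ does not change when each $v_A$ is replaced by the quasimodular vector $\tilde v_A=\sG^{-1}v_A$.

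(b) For any $\sigma$, the residues of $\wp(x-a)\wp(x-a')$ add up to $\wp'(a-a')+\wp'(a'-a)=0$. Differentiating in $a,a'$, and allowing them to coincide, we see that (\ref{wardsigma}) vanishes whenever $h$ is at most quadratic. Since $\tilde v_A$ has no terms of odd weight, section \ref{example} shows that only $b'u_2^3$ contributes in weight five:
\[
\frac{Z_\sigma^{(5)}}{Z_\sigma^{(0)}}=-\frac{c_3\nu_{12}^3}{12c_4}\,\vartheta\Sigma\,\sum_{i,j,k}J(a_i,a_j,a_k),
\]
\[
J(a,a',a'')=\frac1{2\pi\sqrt{-1}}\oint\wp(x-a)\wp(x-a')\wp(x-a'')\,dx,
\]
where the contour encloses all three points.

The series $\vartheta\Sigma$ is not quasimodular. Indeed, at $q=e^{-\varepsilon}$ its Mellin transform is $\Gamma(s)\zeta(s-1)\zeta(s-3)$, with poles at all negative even integers. Its expansion as $\varepsilon\to0$ therefore has infinitely many terms, whereas that of a quasimodular form is a polynomial in $1/\varepsilon$.

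Hence $\sum J(a_i,a_j,a_k)=0$ identically. The function $J$ is holomorphic, symmetric, translation invariant and odd. Taking $a_1=a$ and $a_2=\dots=a_r=0$ gives
\[
3(r-1)(r-2)\,J(a,0,0)=0.
\]
Write $\wp=x^{-2}+\wp_0+O(x^2)$. Computing the residues,
\[
J(a,0,0)=2(\wp(a)-\wp_0)\wp'(a)-\tfrac16\wp'''(a).
\]
This vanishes, and integrating twice gives the Weierstrass equation for $\wp-\wp_0$. So $\sigma$ is elliptic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCX} V.~Alekseev, A.~Chakravarty, D.~Choi, S.~Xu,
\emph{Qin's quasimodularity conjecture for Hilbert schemes of points}, \texttt{arXiv:2609.33884}.

\bibitem{AKL} N.~Arbesfeld, M.~Kool, W.~Lim,
\emph{The geometry of Nekrasov's gauge origami theory}, \texttt{arXiv:2602.00984}.

\bibitem{Ash} S.~Ashok, M.~Bill\`o, E.~Dell'Aquila, M.~Frau, A.~Lerda, M.~Moskovic, M.~Raman,
\emph{Chiral observables and S-duality in $N=2^*$ $U(N)$ gauge theories}, \texttt{arXiv:1607.08327}.

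\bibitem{BFM} M.~Beccaria, A.~Fachechi, G.~Macorini,
\emph{Chiral trace relations in $\Omega$-deformed $N=2$ theories}, \texttt{arXiv:1702.01254}.

\bibitem{Bil} M.~Bill\`o, M.~Frau, F.~Fucito, A.~Lerda, J.~F.~Morales,
\emph{S-duality and the prepotential of $N=2^*$ theories (I): the ADE algebras}, JHEP \textbf{11} (2015), 024.

\bibitem{Car} E.~Carlsson,
\emph{Vertex operators and moduli spaces of sheaves}, arXiv preprint, 2009.

\bibitem{CO} E.~Carlsson, A.~Okounkov,
\emph{Exts and vertex operators}, Duke Math.\ J.\ \textbf{161} (2012), 1797--1815.

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche, M.~Lehn,
\emph{On the cobordism class of the Hilbert scheme of a surface}, J.\ Algebraic Geom.\ \textbf{10} (2001), 81--100.

\bibitem{FO} B.~Feigin, A.~Odesskii,
\emph{A family of elliptic algebras}, Internat.\ Math.\ Res.\ Notices (1997), no.~11, 531--539.

\bibitem{GN} A.~Grekov, N.~Nekrasov,
\emph{Elliptic Calogero-Moser system, crossed and folded instantons, and bilinear identities}, \texttt{arXiv:2310.04571}.

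\bibitem{Hag} B.~Haghighat, A.~Iqbal, C.~Koz\c{c}az, G.~Lockhart, C.~Vafa,
\emph{M-strings}, Comm.\ Math.\ Phys.\ \textbf{334} (2015), 779--842.

\bibitem{HM} K.~Hong-Minh, S.~Mozgovoy,
\emph{Quasi-modularity of $q$-traces and integrals over Hilbert schemes}, \texttt{arXiv:2610.02049}.

\bibitem{K} V.~Kac,
\emph{Vertex algebras for beginners}, second edition, AMS, 1998.

\bibitem{KN} T.~Kimura, G.~Noshita,
\emph{Gauge origami and quiver W-algebras}, JHEP \textbf{05} (2024), 208, \texttt{arXiv:2310.08545}.

\bibitem{MNW} J.~Minahan, D.~Nemeschansky, N.~Warner,
\emph{Instanton expansions for mass deformed $N=4$ super Yang-Mills theories}, Nuclear Phys.\ B \textbf{528} (1998), 109--132.

\bibitem{M} S.~Mozgovoy,
\emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, \texttt{arXiv:2611.16768}.

\bibitem{N} N.~Nekrasov,
\emph{BPS/CFT correspondence III: gauge origami partition function and $qq$-characters}, \texttt{arXiv:1701.00189}.

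\bibitem{NO} N.~Nekrasov, A.~Okounkov,
\emph{Seiberg-Witten theory and random partitions}, in \emph{The Unity of Mathematics}, Progr.\ Math.\ \textbf{244}, Birkh\"auser, 2006.

\bibitem{O} A.~Okounkov,
\emph{Hilbert schemes and multiple $q$-zeta values}, Funct.\ Anal.\ Appl.\ \textbf{48} (2014), 138--144.

\bibitem{TE} F.~Tricomi, A.~Erd\'elyi,
\emph{The asymptotic expansion of a ratio of gamma functions}, Pacific J.\ Math.\ \textbf{1} (1951), 133--142.

\bibitem{WZ} Z.-L.~Wang, J.~Zhou,
\emph{Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms}, \texttt{arXiv:2612.16413}.

\bibitem{Z} D.~Zagier,
\emph{Elliptic modular forms and their applications}, in \emph{The 1-2-3 of Modular Forms}, Springer, 2008.

\end{thebibliography}
\end{document}
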